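# A 1:2 resonance leads from quasiperiodic motion to intermittent large-intensity events in the Zeeman laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zeeman laser model produces intermittent large-intensity events, which have so far been found only in simulations. At large pump and large anisotropy, the oscillations of the two polarizations lock into a 1:2 resonance. There the laser has an attracting torus free of large events, doubled tori of every order, and quasiperiodic intermittency. For every $k$, there are open sets of parameters and initial states for which long quasiperiodic phases are interrupted, for all time, by peaks more than $k$ standard deviations above the mean peak height. Such events also occur on a quasiperiodic attractor, so they require neither chaos nor hyperchaos. Finally, we derive a limiting distribution of peak heights and show that its tail is exponential.

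## I. Introduction

Lasers have been a testing ground for nonlinear dynamics since Haken related the Maxwell–Bloch equations to the Lorenz model [1]. Optical rogue waves [2,3] later drew attention to rare pulses that stand far above the others. A pulse is usually counted as extreme when it exceeds the mean peak height by a fixed number of standard deviations.

Redondo *et al.* [4] found torus doubling and quasiperiodic (QP) intermittency in an anisotropic Zeeman laser. Kingston *et al.* [5] observed that both lead to large-intensity events (LIE) beyond six standard deviations, with a non-Gaussian distribution of heights. A sequel [6] found that LIE set in together with hyperchaos on all three routes examined. The parameter plane has recently been charted in finer detail [7]. These findings on LIE rest on finite numerical records. We know of no proof that the events persist for all time in this model, and of no derivation of their distribution.

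We give both for the full seven-dimensional equations, in a region of large pump and anisotropy. The factor six is replaced by an arbitrary number $k$. We also show that the link between LIE and hyperchaos does not hold in general.

The proofs reduce the laser to the resonant three-wave equations [8], which also describe a double Hopf bifurcation with 1:2 resonance [9]. The interval map for these equations was obtained asymptotically by Bussac [10] and by Hughes and Proctor [11]. Guo and Ogilvie [12] recently computed its doubling sequence and periodic windows. New here are the reduction of the laser, the convergence proofs needed to use the map, and the theorems on LIE.

Section II presents the model and its reduction. Sections III and IV treat tori and QP intermittency, and Sec. V concludes. Three technical lemmas are proved in the Appendix.

## II. Zeeman laser model

The equations are [4,5]

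$$
\begin{aligned}
\dot E_x&=\sigma(P_x-E_x), & \dot E_y&=\sigma(P_y-\alpha E_y),\\
\dot P_x&=-P_x+E_xD_x+E_yQ, & \dot P_y&=-P_y+E_yD_y+E_xQ,\\
\dot D_x&=r-D_x-4E_xP_x-2E_yP_y, & \dot D_y&=r-D_y-4E_yP_y-2E_xP_x,\\
\dot Q&=-Q-E_xP_y-E_yP_x .
\end{aligned}\tag{1}
$$

Here $E$, $P$ and $D$ are the fields, polarizations and inversions, and $Q$ is the sublevel coherence. The parameters are the pump $r$, the cavity loss $\sigma$ and the anisotropy $\alpha$.

Let $I_n$ be the successive local maxima of $I=E_x^2+E_y^2$. Let $\langle I\rangle_M$ and $s_M$ be the mean and standard deviation of the first $M$ of them. A trajectory *has $k$-LIE* if

$$\limsup_{n\to\infty} I_n>\limsup_{M\to\infty}\,\big(\langle I\rangle_M+ks_M\big).$$

The threshold of Ref. [5] is $k=6$. A trajectory is *free of LIE* if $\limsup I_n<\liminf(\langle I\rangle_M+6s_M)$.

We use positive parameters $c,\mu,\varepsilon$ defined by

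$$r=1+\frac1{\varepsilon^2},\qquad \sigma=2+\frac{7\mu\varepsilon}{2c},\qquad \alpha=\frac{1}{\varepsilon^2(4-7\varepsilon/c)}.\tag{2}$$

The *resonant limit* means that $c$ is fixed, $\mu$ is taken small enough, and then $\varepsilon$ is taken small enough. All estimates are locally uniform in $c$ and $\mu$. The conclusions therefore hold on open sets of $(r,\sigma,\alpha)$.

**Lemma 1.** *Fix $c$, $\mu$ and a ball in $\mathbb C^2$. For small $\varepsilon$, Eq. (1) can be written in variables $(z,w)\in\mathbb C^2$, $b\in\mathbb R^3$ and a slow time $\tau$, so that the following holds while $(z,w)$ stays in the ball. A box $|b|_\infty\le b_0$, independent of $\varepsilon$, is forward invariant, and in it*

$$z'=\mu z-w^2+O(\varepsilon),\qquad w'=-(1+ic)w+z\bar w+O(\varepsilon).\tag{3}$$

*While $|z|\ge c/2$, successive peaks are $(7\pi/2c)\,\varepsilon^2(1+O(\varepsilon))$ apart in $\tau$, and*

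$$I_n=\frac{r-1}{4}+\frac{7}{8c\varepsilon}A_n,\qquad A_n=|z|+O(\varepsilon).\tag{4}$$

By (4), the LIE criterion may be applied to $A_n$ in place of $I_n$.

Put $A=|z|$, $N=|w|^2$, $X+iY=z\bar w/w$ and $V=Y-c$. At $\varepsilon=0$, Eq. (3) gives

$$X'=\mu X+2YV-N,\qquad V'=\mu Y-2XV,\qquad N'=2(X-1)N.\tag{5}$$

Define

$$a(s)=\sqrt{s^2+c^2},\qquad G(s)=\int_1^s\frac{t(t-1)}{t^2+c^2}\,dt .$$

For $0\le x\le1$, let $H(x)\ge1$ solve $G(H)=G(x)$. This is an entry–exit relation [13]. The function $H$ is smooth and decreases from $h_c:=H(0)$ to $H(1)=1$, with $H'(0)=0$ and $H'(1)=-1$. The map of Refs. [10–12] is

$$F(h)=H\big(\operatorname{dist}(h,2\mathbb Z)\big).\tag{6}$$

Let $\Sigma$ consist of the laser states with

$$X=1,\qquad 0\le V\le c\mu,\qquad |b|_\infty\le b_0,\qquad N=e^{-2G(h)/\mu}.$$

The *height* $h$ ranges over a sufficiently large compact subinterval of $(1,\infty)$. A *cycle* is a passage from $\Sigma$ to $\Sigma$.

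**Lemma 2.** *In the resonant limit the following holds, uniformly for heights $h$ in a compact set containing no odd integer. Write $x=\operatorname{dist}(h,2\mathbb Z)$.*

*(i) The trajectory returns to the interior of $\Sigma$, with height $F(h)+o(1)$. The return map is continuous.*

*(ii) The largest $A_n$ of the cycle is $a(h)+o(1)$. After multiplication by a factor depending only on the parameters, the counting measure of its $A_n$ converges weakly to $dA/A$ on $[a(x),a(h)]$.*

We call the total mass $\ln[a(h)/a(x)]$ the *weight* of the cycle.

**Lemma 3.** *Suppose $F$ has a periodic orbit in $(1,2)\cup(2,3)$ with multiplier $\Lambda\ne\pm1$. In the resonant limit, the laser has a normally hyperbolic invariant two-torus whose heights tend to those of the orbit. The torus attracts if $|\Lambda|<1$ and is a saddle otherwise. Its flow is QP for uncountably many $\varepsilon$.*

## III. Large-intensity pulses: Doubling of quasiperiodic motion

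We first collect some properties of $F$.

As $c\to0$ we have $G(0)\to\infty$, while $G(h)\le h-1$ for $h\ge1$. Hence $h_c\to\infty$. Also

$$G(2)-G(0)=2-\tfrac12\ln(1+4/c^2)-c\arctan(2/c)\tag{7}$$

is positive at $c=1$, so $h_c<2$ there. Let $c_2<1$ be the smallest $c$ with $h_c=2$. Let $c_3$ be the largest $c<c_2$ with $h_c=3$.

For $c<c_2$, the map $F$ decreases on $[2,3]$ from $h_c>2$ to $1$. It therefore has a unique fixed point $h_*(c)$ there. The inverse of this branch is $\psi(h)=2+H^{-1}(h)$.

At $c=0$ we have $G(s)=s-1-\ln s$, so $G(\frac12)<G(1.9)$ and $G(0.1)>G(3)$. Moreover $\psi'(h)=-(1-1/h)/(1/x-1)$, where $x=H^{-1}(h)$. By continuity there is $c_0\le\frac12$ such that, for $c\le c_0$,

$$H(\tfrac12)<1.9,\qquad H(0.1)>3,\qquad -\tfrac23<\psi'<0\ \text{ on }[1.9,3].\tag{8}$$

In particular, $\psi$ maps $[1.9,3]$ into $(2.1,2.5)$.

**Theorem 1.** *In the resonant limit:*

*(a) For $c$ slightly below $c_2$, the fixed point $h_*$ gives an attracting torus. Every trajectory in its basin is free of LIE.*

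*(b) For every $j\ge1$, some interval of $c$ gives an attracting torus of $2^j$ cycles, with the itinerary of the $j$th period doubling.*

*(c) For $c\le c_0$, the torus of $h_*$ is a saddle, with $F'(h_*)<-3/2$.*

*Proof.* (a) As $c\uparrow c_2$, we have $h_*\to2$ and $F'(h_*)\to0$. Lemma 3 gives the torus. By Lemma 2, its peaks have limiting density $1/(\ell A)$ on an interval $[a_-,a_+]$, where $\ell=\ln(a_+/a_-)$.

The weight $\ell$ tends to $\frac12\ln(1+4/c_2^2)$, which is less than 2 because (7) vanishes at $c_2$. The density is at least $1/(\ell a_+)$, so the variance is at least $(a_+-a_-)^3/(12\ell a_+)$. Thus

$$\frac{(a_+-\text{mean})^2}{\text{variance}}\le\frac{12\ell}{1-e^{-\ell}}<28<6^2 .$$

(b) For $c\in[c_3,c_2]$, the maps $F$ form a $C^1$ unimodal family on $[1,3]$ with critical point 2. This point is fixed at $c_2$. At $c_3$ its orbit is $2\to3\to1\to1$, which has the maximal itinerary.

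In a $C^1$ unimodal family, every admissible kneading sequence between those of the end points occurs [14]. So for some $c$ the critical point has period $2^j$ with the doubling itinerary. The set of such $c$ is closed, because a superstable orbit of shorter period would still attract the critical point after a perturbation.

Take $c$ slightly below the smallest such value. The orbit persists, still attracts, and no longer contains 2. Lemma 3 applies.

(c) This follows from (8) and Lemma 3. ∎

The same family contains tori that do carry large events.

**Theorem 2.** *For every $k$ there is an open set of parameters with an attracting torus such that every trajectory in its basin has $k$-LIE. For uncountably many of these parameters, the attractor is QP and has no positive Lyapunov exponent.*

*Proof.* Fix $c'\in(c_3,c_2)$ and let $c\in[c_3,c']$. The derivative of $G(1+v)-G(1-v)$ has the sign of $v^2+c^2-1$. This difference vanishes at $v=0$, and it is negative at $v=1$ because $h_c>2$. It is therefore negative on $(0,1]$. Equivalently, $F(h)>h$ on $(1,2]$.

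Let $1+v_j$ be the successive preimages of 2 under the increasing branch, with $v_0=1$. Then $v_j\to0$, uniformly in $c$. Since $F'(1)=1$, we have $v_j\le v_{j+1}+Cv_{j+1}^2$. This gives $1/v_{j+1}\le1/v_j+C$, and so $v_j\ge1/(1+Cj)$.

For large $n$, the function $h_c-(3-v_n)$ changes sign on $[c_3,c']$. At its smallest zero, $F$ has the superstable orbit

$$2\to3-v_n\to1+v_{n-1}\to\dots\to1+v_0=2 .$$

The cycle of height $1+v_j$ has weight comparable to $v_j$, and its peaks are $a(1)+O(v_j)$. The total weight diverges with $n$. For each $\eta>0$, only boundedly many cycles have $v_j>\eta$.

Hence, as $n\to\infty$, the mean peak approaches $a(1)$ and the standard deviation tends to zero. The largest peak stays above $a(2)$. For large $n$ it therefore exceeds the mean by more than $k$ standard deviations.

Lower $c$ slightly, as in Theorem 1(b), and apply Lemmas 2 and 3. When the flow on the torus is QP, two Lyapunov exponents vanish and the other five are negative. ∎

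## IV. Large-intensity pulses: Quasiperiodic intermittency

Now let $c\le c_0$, so that the torus of $h_*$ has lost its stability. Call a cycle *$\eta$-laminar* if its height is within $\eta$ of $h_*$. The intensity envelope of such a cycle is close to that of the torus.

**Theorem 3.** *Let $k$, $n_0$ and $\eta>0$ be given. There is an open set of parameters $(r,\sigma,\alpha)$ for which the laser has the saddle torus of Theorem 1(c), and both statements below hold. An event means a cycle containing a peak above the $k$-threshold.*

*(a) There is a nonempty open forward-invariant set in $\mathbb R^7$ in which every trajectory has $k$-LIE. Each such trajectory alternates forever between an event and a phase containing at least $n_0$ consecutive $\eta$-laminar cycles. The flow in this set has positive topological entropy.*

*(b) There is $n$ such that, for any integers $n_1,n_2,\ldots\ge n$, some trajectory with $k$-LIE alternates in the same way, with exactly $n_j$ cycles in its $j$th phase.*

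*Proof.* Choose an integer $m$ with $2m>\max\{3(k+1),\,h_{c_0}\}$. There is a closed interval $\mathcal C\subset(0,c_0)$ on which $h_c$ takes exactly the values in $[2m+2.1,\,2m+2.5]$, with the extreme values at the end points. By (8), $F(h_c)>3$ at one end of $\mathcal C$, and $F(h_c)<1.9$ at the other.

*A trapping set.* Uniformly on $\mathcal C$,

$$F^2(2+v)=F(h_c)+\beta v^2+O(|v|^3),\qquad \beta=\beta(c)>0 .$$

The map $\psi$ is a smooth contraction with $\psi'\neq0$, so its iterates have bounded distortion. Uniformly in $n$,

$$\psi^n(2+v)=\psi^n(2)+\lambda_nv\,(1+O(v)),\qquad 0<|\lambda_n|<(2/3)^n .$$

If $F^2(2+v)=\psi^n(2+v_1)$, then $F^{n+2}(2+v)=2+v_1$. We rescale as at a homoclinic tangency [15], putting $v=-\lambda_ns/\beta$ and $v_1=-\lambda_ns_1/\beta$. For bounded $s$ and $\gamma$, as $n\to\infty$,

$$s_1=\gamma-s^2+o(1),\qquad \gamma=\beta\,\frac{\psi^n(2)-F(h_c)}{\lambda_n^2}.$$

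At the two ends of $\mathcal C$, $\gamma$ tends to $-\infty$ and $+\infty$. For each large $n$ we can therefore choose $c\in\mathcal C$ with $\gamma=1.9$.

The map $s\mapsto1.9-s^2$ sends $[-1.95,1.95]$ into its interior. So an interval $K$ around 2 satisfies $F^{n+2}(K)\subset\operatorname{int}K$. Each round consists of one height near $h_c$ and $n+1$ heights in $[1.9,2.5]$. None of these is near an odd integer.

By Lemma 2, the states of $\Sigma$ with height in $K$ return to the interior of that set after $n+2$ cycles. The forward orbits of this interior form the open invariant set in (a).

*Symbolic dynamics.* Suppose that an iterate of $F$ maps each of two disjoint intervals across both, with room to spare. Suppose also that the heights involved avoid the odd integers.

Take an arc in $\Sigma$ whose height traverses one of the intervals. By Lemma 2(i), it has subarcs whose images traverse either interval. Intersecting nested subarcs gives a laser trajectory with any prescribed itinerary. In particular, the topological entropy is positive.

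The second iterate of $s\mapsto1.9-s^2$ maps both $[0.1,1.1]$ and $[-1.1,-0.1]$ over $[-1.6,1.4]$. This gives the entropy in (a).

For (b), choose $\kappa>0$ with $H(\kappa)>2m+1$, and put

$$K_0=[2+\kappa,\ 2.5],\qquad K_1=[2m+\kappa,\ 2m+0.5].$$

The map $F$ sends each of these monotonically onto $[H(\frac12),H(\kappa)]$, which contains both in its interior. Prescribe $n_j$ visits to $K_0$ between successive visits to $K_1$.

*The threshold.* In both constructions, cycles of height between $2m$ and $2m+3$ are separated by at least $n$ low cycles, of height in $[1.9,2.5]$. A low cycle has weight above $\frac12$ and peaks below $2.6$. The weight and the peaks of a high cycle are bounded on $\mathcal C$, independently of $n$.

For large $n$, Lemma 2(ii) therefore bounds the mean square of the normalized peaks by 9 in every sufficiently long record. The mean plus $k$ standard deviations is then at most $3(k+1)<2m$. Every high cycle has a peak above $2m$, so it is an event.

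*The laminar phases.* Successive low heights satisfy $h_i=\psi(h_{i+1})+o(1)$. By (8), a low cycle followed by $j$ further low cycles has $|h_i-h_*|\le(2/3)^j+o(1)$. All but a bounded number of cycles at the end of each phase are thus $\eta$-laminar. It remains to take $n$ large. ∎

We next determine the distribution of peak heights in a typical record.

**Theorem 4.** *There is a probability density $p$ on $(0,\infty)$ satisfying*

$$C^{-1}e^{-A}\le p(A)\le Ce^{-A}\qquad(A\ge2),\tag{9}$$

*with the following property. For Lebesgue-almost every $h>1$, start anywhere on $\Sigma$ at height $h$ and record $M$ cycles. In the successive limits $\varepsilon\to0$, $\mu\to0$, $c\to0$, $M\to\infty$, the distribution of the $A_n$ converges to $p$, as do its mean and variance. In particular, for every $k$, a positive limiting fraction of the peaks exceeds the $k$-threshold.*

*Proof.* Put $c=0$ and $f(x)=\operatorname{dist}(H(x),2\mathbb Z)$ on $(0,1]$. We use the following result of Thaler and Zweimüller [16]. Let an interval map have countably many monotone $C^2$ branches, all onto, with $|f''|/f'^2$ bounded. Let it expand uniformly away from a neutral fixed end point $x=1$, at which $f''\ne0$. Then it has a conservative ergodic invariant measure $\mathfrak m$ whose density is comparable to $1/(1-x)$.

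We check the hypotheses.

- The branches $j<H<j+1$ are onto.
- The relation $H-x=\ln(H/x)$ says that the logarithmic mean of $x$ and $H$ is 1. Their harmonic mean is smaller, so $1/x+1/H>2$. Hence $|H'|=(1/x-1)/(1-1/H)>1$ for $x<1$, and $|H'|\to\infty$ as $x\to0$.
- The ratio $H''/H'^2=(1-1/H)/(1-x)^2-1/[H(H-1)]$ is bounded away from $x=1$.
- At $x=1$ the map is analytic, with $f(1-v)=1-v-\frac23v^2+O(v^3)$.

For almost every initial height, the orbit of $F$ avoids the integers. Lemma 2 then applies to the first $M$ cycles when $c$ is small. After the first three limits, the cycle of height $H(x)$ contributes $\int_{f(x)}^{H(x)}\varphi(A)\,dA/A$ to the sum of a test function $\varphi$ over the peaks.

Let $\varphi$ be continuous with at most quadratic growth. The functions $\int_x^1\varphi\,dA/A$ and $\int_1^{H(x)}\varphi\,dA/A$ are $O(1-x)$ at 1 and $O(\ln^2x)$ at 0. Both are therefore $\mathfrak m$-integrable. Hopf's ratio ergodic theorem and the invariance of $\mathfrak m$ give convergence of the average of $\varphi$ to $\int\varphi\,p\,dA$, where

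$$p(A)\propto A^{-1}\,\mathfrak m\{x:\ x<A<H(x)\}.$$

For $A\ge2$ the set is $(0,x_A)$, with $x_Ae^{-x_A}=Ae^{-A}$ and $x_A<\frac12$. Its measure is comparable to $Ae^{-A}$, which gives (9). ∎

## V. Conclusion

The Zeeman laser equations sustain large events for all time, above any multiple of the standard deviation, on open sets of parameters and initial states. The mechanism is a delayed exchange of energy at a 1:2 resonance. After a deep depletion of the oscillation of $E_x$, the field $E_y$ decays so far that it recovers late. The next oscillation of $E_x$ then overshoots. Such events occur both with and without chaos.

The results have definite limits.

- They concern $\sigma$ near 2, large $r$ and $\alpha\approx r/4$, with no explicit bounds on $\mu$ and $\varepsilon$. They do not certify the transitions computed at $\sigma=6$ in Ref. [5], or a sudden expansion of the attractor.
- The events are large in the statistical sense of Ref. [5]. Their excess over the steady intensity is of order $\sqrt r$, on a background of order $r$. In $E_y^2$ they are also large relative to the mean (Appendix D).
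- The chaos in Theorem 3 is topological, and Theorem 4 concerns long finite records.

## Appendix

### A. Proof of Lemma 1

Put $\nu=7/(4c)$ and $g=1/(\alpha\varepsilon^2)$. Then $\sigma=2+2\varepsilon\mu\nu$ and $g=4-4\varepsilon\nu$. Define new variables by

$$\tfrac12D_x+iP_x=\tfrac12+\frac{i/2+Z}{\varepsilon},\qquad Q+iP_y=\frac W\varepsilon,\qquad D_y-\tfrac12D_x=\frac r2+S,$$

$$E_x=\frac1{2\varepsilon}+\xi,\qquad E_y=\varepsilon B,\qquad J=\xi+\varepsilon\xi^2 .$$

Then $I=(r-1)/4+J/\varepsilon+\varepsilon^2B^2$. Equation (1) becomes, exactly,

$$
\begin{aligned}
\dot Z&=(2iE_x-1)Z-(1-i\varepsilon)\xi+i\varepsilon BW,\\
\dot W&=(iE_x-1)W+iB\big[\tfrac12+\varepsilon(Z+\tfrac i2)+\varepsilon^2(1+S)\big],\\
\dot J+\sigma\operatorname{Re}\dot Z&=-\sigma(2J+\operatorname{Re}Z+\varepsilon B\operatorname{Im}W),\\
\dot B&=\sigma\alpha(g\operatorname{Im}W-B),\qquad \dot S=-S-3B\operatorname{Im}W .
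\end{aligned}
$$

Replace $J$ and $B$ by $\chi$ and $u$, where

$$J=-\sigma\operatorname{Re}Z+\varepsilon(6\operatorname{Im}Z+\chi),\qquad B=g\operatorname{Im}W-4\varepsilon\operatorname{Re}W+\varepsilon^2u .$$

Use $\theta=\int E_x\,dt$ as time, and note that $1/E_x=2\varepsilon(1-2\varepsilon J)+O(\varepsilon^3)$. Expansion gives

$$
\begin{aligned}
Z_\theta={}&2iZ+2\varepsilon\bar Z+2\varepsilon^2\{(\mu\nu+2i)Z+2W^2\}\\
&+2\varepsilon^2\big[(\mu\nu-4i)\bar Z-\chi-2|W|^2+(Z+\bar Z)(Z+3\bar Z)\big]+O(\varepsilon^3),\\
W_\theta={}&iW-2\varepsilon\bar W+2\varepsilon^2\{-\nu W-4Z\bar W\}\\
&+2\varepsilon^2\big[(\nu-2i)\bar W+2ZW-2\bar Z\bar W\big]+O(\varepsilon^3).
\end{aligned}
$$

The leading terms $12\operatorname{Re}Z$ cancel in the equation for $\chi$, and the leading terms $4\operatorname{Re}W$ cancel in that for $u$. What remains is

$$\chi_\theta=-8\varepsilon\big(\chi-k_1+O(\varepsilon)\big),\quad S_\theta=-2\varepsilon\big(S-k_2+O(\varepsilon)\big),\quad u_\theta=-\frac{u-k_3+O(\varepsilon)}{\varepsilon}.\tag{A1}$$

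The $k_j$ are polynomials in $Z$, $W$ and their conjugates. All remainders are smooth, and their derivatives obey the same bounds on bounded sets. Put $b=(\chi,S,u)$ and take $b_0>\max_j\sup|k_j|$. The vector field then points into the box.

Substitute $Z\to Z+\frac i2\varepsilon\bar Z$ and $W\to W-i\varepsilon\bar W$. This removes the terms of order $\varepsilon$. It adds $-i\varepsilon^2Z$ and $-2i\varepsilon^2W$ to the two equations.

Under the unperturbed rotation, the monomials in the first square bracket have frequencies $-4,-2,0,4$, none equal to 2. Those in the second have frequencies $-3,-1,3$, none equal to 1. A polynomial substitution of order $\varepsilon^2$ therefore removes both brackets. Here $\chi$ counts as having frequency zero, since $\chi_\theta=O(\varepsilon)$. The form (A1) is preserved, and

$$
\begin{aligned}
Z_\theta&=2iZ+2\varepsilon^2\big[(\mu\nu+\tfrac{3i}2)Z+2W^2\big]+O(\varepsilon^3),\\
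W_\theta&=iW-2\varepsilon^2\big[(\nu+i)W+4Z\bar W\big]+O(\varepsilon^3).
\end{aligned}
$$

Equation (3) follows on setting

$$Z=-\frac\nu4\,z\,e^{2i\vartheta},\qquad W=\frac{\nu}{\sqrt8}\,w\,e^{i\vartheta},\qquad \vartheta=(1+\tfrac32\varepsilon^2)\theta,\qquad \tau=2\nu\varepsilon^2\theta .$$

The quantities $X,V,N$ do not involve $\vartheta$, so they are functions of the laser state.

Finally, $J_\theta=4\operatorname{Im}Z+O(\varepsilon)$ and $J_{\theta\theta}=8\operatorname{Re}Z+O(\varepsilon)$, while $B_\theta$ and $B_{\theta\theta}$ are bounded. When $|Z|$ is bounded below, $I$ thus has exactly one maximum in each turn of $Z$. A turn takes $\pi+O(\varepsilon)$ in $\theta$. At the maximum $J=2|Z|+O(\varepsilon)$, which is (4). ∎

### B. Proof of Lemma 2

We first study (5) as $\mu\to0$. The region $V\ge0$ is forward invariant. Put $\varrho=\sqrt{A^2-c^2}$. Then $0\le\varrho^2-X^2=V(V+2c)\le2YV$, and

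$$(A^2)'=2\mu A^2-2XN,\qquad (NV)'=-2NV+\mu NY,\tag{B1}$$

$$X'\ge\varrho^2-X^2-N-\mu|X|.\tag{B2}$$

*Locking.* Suppose that $A$ is bounded, $\varrho\ge\varrho_0>0$ and $N\le\varrho_0^2/4$. While $X\le-\varrho_0/2$ we have $V'\ge c\mu+\varrho_0V$, so this stage lasts $O(\ln\frac1\mu)$. By (B2), $X$ crosses $[-\varrho_0/2,\varrho_0/2]$ upward in bounded time and cannot return. After that, $V'\le C\mu-\varrho_0V$. So after a time $O(\ln\frac1\mu)$ we have $V=O(\mu)$ and $X=\varrho+O(\mu)$.

On a locked stretch with $\int N\,d\tau=o(1)$, the amplitude $A$ grows as $e^{\mu\tau}$. Up to $o(1)$ after integration,

$$\mu\,d\tau=\frac{dA}{A}=\frac{\varrho\,d\varrho}{\varrho^2+c^2},\qquad d(\mu\ln N)=2\,dG(\varrho).\tag{B3}$$

Say that a family of states *rests at* $y\ge0$ if $\varrho\to y$, $N\to0$ and $\mu\ln N\to0$.

*Step 1: leaving $\Sigma$.* Until $N$ reaches $\mu^2$, the variable $X$ increases and the state is locked. By (B3), $\mu\ln N=2G(\varrho)-2G(h)+o(1)$. When $N=\mu^2$, the state therefore rests at $h$.

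*Step 2: a burst.* Let the state rest at $y>1$. Fix a small $\delta>0$ and follow the solution until $N=\delta$. While $\varrho$ stays near $y$, there are at most three successive stages.

- While $X\le\frac12$, we have $N'\le-N$. By locking, this lasts $O(\ln\frac1\mu)$.
- By (B2), $X$ crosses $[\frac12,\frac{1+y}2]$ in bounded time.
- From then on, $N'\ge(y-1)N$.

Hence $N$ reaches $\delta$ in time $o(1/\mu)$, with $\int N\,d\tau\le\delta/(y-1)+o(1)$. By (B1), $\varrho=y+O(\delta)$ throughout, as was assumed. Also $NV\to0$. At the final time we thus have $V\to0$ and $X=y+O(\delta)$.

For $\mu=0$, the plane $V=0$ is invariant, with orbits $N+(X-1)^2=\text{const}$. By continuous dependence, the solution returns to $N=\delta$ in bounded time, with $X=2-y+O(\delta)$ and $V\to0$.

Now let $\delta\to0$ slowly. After a time $o(1/\mu)$ the state rests at $|2-y|$. Meanwhile $\varrho\le y+o(1)$ and $\max N\to(y-1)^2$. Since $\mu\ln N=o(1)$, the section $\Sigma$ is not met. Finitely many bursts lead from $h$ to $x=\operatorname{dist}(h,2\mathbb Z)<1$.

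*Step 3: returning.* While $\varrho\le(1+x)/2$, we have $N'\le-(1-x)N$. So $N$ becomes exponentially small in $1/\mu$. It keeps decreasing until $X=1$, and $\int N\,d\tau=o(1)$.

Locking applies once $\mu\tau$ exceeds any fixed $s>0$, even if $x=0$. Earlier times change $\mu\ln N$ by only $O(s)$. By (B3), $\mu\ln N\to-2G(x)$ when $X=1$. There $X'>0$, and the equation for $V$ gives $V/\mu\to c/2$. The new height tends to $H(x)=F(h)$.

The argument applies to every sequence of initial states, so the convergence is uniform. The bursts take a vanishing fraction of the time. By (B3), the rest of the time is distributed as $dA/A$ on $[a(x),a(h)]$.

Now fix $\mu$. A cycle has bounded duration, $N$ is bounded below, and the crossings of $\Sigma$ are transversal. Lemma 1 and Gronwall's inequality transfer these conclusions to the laser as $\varepsilon\to0$. Since $A\ge c-O(\varepsilon)$, the peaks sample $A$ evenly in $\tau$. ∎

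### C. Proof of Lemma 3

The orbit of $F$ has nonzero fixed-point index. By Appendix B, Eq. (5) has a nearby periodic orbit for small $\mu$. We show that its nontrivial multipliers tend to $\Lambda$ and 0.

Use the section $N=\mu^2$, $X>1$, with coordinates $(\varrho,V/\mu)$. On the orbit, $V$ is comparable to $\mu$ there. Start at $\tau=0$ with $\varrho=h+o(1)$, and put $x=|h-2|$ and $h_1=H(x)$. Take a variation with $\delta N=0$, $\delta\varrho=d$, $|d|\le1$ and $|\delta V|\le\mu$. With $q=\ln V$ and $L=\ln N$,

$$\delta X'=\mu\,\delta X+2(2V+c)V\delta q-N\delta L,\qquad \delta q'=-\frac{c\mu}{V}\delta q-2\delta X,\qquad \delta L'=2\delta X .$$

*Fast stage.* Let $T$ be a large multiple of $\ln\frac1\mu$, so that at time $T$ the state is locked and $N\le\mu^2$. The estimates of Appendix B give $\lambda>0$ such that, on $[0,T]$,

$$N\le Ce^{-\lambda|\tau-\tau_1|},\qquad V\le C\mu+Ce^{-\lambda|\tau-\tau_2|}.$$

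Here $N$ peaks at $\tau_1$, and $X$ crosses zero upward at $\tau_2$. The $\tau_2$ term is absent if $h<2$. Put

$$\omega=T^{-1}+\sum_je^{-\lambda|\tau-\tau_j|/2},\qquad U=|\delta X|+\omega\,(|\delta q|+|\delta L|).$$

Since $\mu+N+V\le C\omega^2$, we have $U'\le(C\omega+|\omega'|/\omega)U$. Now $\int\omega=O(1)$. Also $\int|\omega'|/\omega=O(\ln T)$, because $\omega$ has boundedly many monotone pieces. So all three variations are $O(T^C)$.

The function $R=(X-1)^2+N$ obeys $R'=2(X-1)(\mu X+2YV)$. We have $V=O(\mu)$ up to $\tau_1$, and hence $V\le\sqrt\mu$ up to $\tau_1+\sqrt T$. On that interval $\delta R$ changes by $o(1)$.

Initially $\delta R=2(h-1)d+o(1)$. At time $\tau_1+\sqrt T$ we have $NT^C\to0$ and $X\to2-h$. It follows that $\delta X=-d+o(1)$ there, and so

$$\delta(A^2)=2x\,\delta x+o(1),\qquad \delta x:=\operatorname{sgn}(h-2)\,d .$$

By (B1), this changes by only $o(1)$ up to time $T$.

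*Slow stage.* Until the return we have $X\ge x/2$, $V=O(\mu)$ and $\int N\,d\tau=O(\mu^2)$. Put $\Delta=\delta\ln A$, so that $\delta X=(A^2\Delta-Y\delta V)/X$. Then

$$\Delta'=O(N)\,(|\Delta|+|\delta V|+|\delta L|),\qquad \delta V'=-(2X+O(\mu))\,\delta V+O(\mu)\Delta .$$

While $\Delta$ is bounded, $\delta V=O(\mu T^C)$ and $\delta L=O(1/\mu)$. So $\Delta$ changes by $O(\mu)$, and $\Delta=x\,\delta x/a(x)^2+o(1)$ throughout. By (B3), at the return,

$$\delta L=\frac2\mu\big[(h_1-x)\Delta+o(1)\big].$$

The time shift $-\delta L/[2(X-1)]$ restores $\delta L=0$. Up to $o(1)$, it changes $\Delta$ to $\Delta(x-1)/(h_1-1)$. Therefore

$$\delta\varrho=\frac{G'(x)}{G'(h_1)}\,\delta x+o(1)=F'(h)\,d+o(1).$$

At the return $\delta V=O(\mu)$. The flow vector solves the same variational equation with $\Delta=O(\mu)$, so $V'=O(\mu^2)$ there. The time shift thus preserves the bound on $\delta V$.

Multiplying over the period, the monodromy matrix is

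$$\begin{pmatrix}\Lambda+o(1)&o(1)\\ O(1)&O(1)\end{pmatrix}.$$

Its determinant tends to zero, because (5) has divergence $2\mu-2$. Since $\Lambda\ne0$, its eigenvalues tend to $\Lambda$ and 0.

*Passage to the laser.* Fix $\mu$. Restoring the phase of $w$ turns the orbit into a normally hyperbolic torus of (3) at $\varepsilon=0$. Vectors tangent to this torus stay bounded under the flow.

Cut off the remainders in (3) and (A1) outside $|b|_\infty\le2b_0$. Consider the flow map over a time with $\vartheta\in2\pi\mathbb Z$ and with $\tau$ tending to a large constant. By (A1), $b$ relaxes at a rate of order at least $1/\varepsilon$ in $\tau$. The derivatives of the map with respect to the initial $b$ are thus $O(\varepsilon)$, and those with respect to $(z,w)$ are bounded.

In the coordinates $(z,w,\sqrt\varepsilon\,b)$, the map consequently converges in $C^1$ to the limiting flow map of (3), with last component zero. A compact normally hyperbolic manifold persists, locally uniquely, under $C^1$-small perturbations of a map, invertible or not [17]. Uniqueness makes the perturbed torus invariant under the flow. By (A1) it lies in $|b|_\infty<b_0$, where the cutoff has no effect. It is $C^2$, because its tangential rates are close to zero [17].

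The circle $\arg W=0$ is a global section of the torus. The rotation number of its return map is positive, $O(\varepsilon^2)$ and continuous in $\varepsilon$. It is therefore irrational for uncountably many $\varepsilon$. Denjoy's theorem then gives QP motion. ∎

### D. The two polarization components

The proof of (4) applies unchanged to $E_x^2$, so all four theorems hold for that signal as well.

The other component is $E_y^2=2\nu^2\varepsilon^2N\sin^2(\arg W)+O(\varepsilon^3)$. Since $(A^2+N)'=2\mu A^2-2N+O(\varepsilon)$, the long-time mean of $N$ is at most $9\mu+O(\varepsilon)$ on the trajectories of Theorem 3. In an event of height $h$, the value of $N$ reaches $(h-1)^2+o(1)$. The pulses of $E_y^2$ thus exceed its time average by a factor of at least $[(h-1)^2+o(1)]/(9\mu)$, which is arbitrarily large.
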